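\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CP}{\mathcal C}
\newcommand{\Ht}{\widetilde H}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Separating invariants and coset posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$ acting linearly in dimension $d$, the least size of a separating set of invariants lies between $d$ and $2d+1$. We prove that it is at least $2d-\log_2|G|$ for every nontrivial irreducible representation of every finite group, and for every sum of copies of one, in all characteristics. This determines the least size up to a logarithmic error. With a correction for fixed vectors, the bound also holds for all representations of quasisimple and symmetric groups, and for any representation that contains the regular one.
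\end{abstract}

\maketitle

\section{Introduction}

A set of invariants is \emph{separating} if it tells apart any two points that the whole invariant ring tells apart. Derksen and Kemper \cite{DK} proposed such sets as a more economical substitute for generating sets. How small they can be is one of the basic questions about them.

Let $\kk$ be an algebraically closed field of any characteristic, and let a finite group $G$ act linearly on a $\kk$-vector space $V$ of dimension $d$. Here a separating set is a subset of $\kk[V]^G$ that distinguishes the orbits. We write $\gamma(V)$ for the least size of one. A dimension count gives $\gamma(V)\ge d$, and projection from the secant variety gives
\begin{equation}\label{secant}
\gamma(V)\le 2d+1
\end{equation}
\cite[Proposition~5.1.1]{Duf2}.

The known lower bounds descend from Serre's theorem on polynomial invariant rings. Dufresne \cite{Duf1} showed that $\gamma(V)=d$ forces $G$ to be generated by pseudoreflections. Dufresne and Jeffries \cite[Theorem~3.4]{DJ}, who took the value of $\gamma(V)$ as their main question, proved that $\gamma(V)\ge d+r-1$ unless every isotropy subgroup is generated by elements whose fixed spaces have codimension less than $r$. Reimers \cite{Rei1} treated non-linear actions, and G\"orlach \cite{Gor} obtained related bounds for projective varieties. These results can leave a gap of nearly a factor of two. For the symmetric group acting on $m$ points of $\kk^n$, the bounds are $(m+1)n-1$ and $2mn+1$; see \cite{Rei2}.

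We show that for irreducible representations the upper bound is essentially the correct one.

\begin{thm*}
Let $W$ be a nontrivial irreducible representation of a finite group $G$. Let $V=W^{\oplus n}$ with $n\ge1$, and let $d=\dim V$. Then
\[
2d-\min\{\dim W,\ \log_2|G|\}\ \le\ \gamma(V)\ \le\ 2d+1 .
\]
\end{thm*}

Thus an irreducible group must have order at least $2^c$ in order to be separated by $2d-c$ invariants. For fixed $W$, the number of invariants needed for $n$ vectors is $2n\dim W+O(1)$. The lower bound is attained when $n=1$ and $\kk[W]^G$ is polynomial.

We start from an idea of \cite{DJ}: homology in the intersection poset of the separating variety obstructs small separating sets. That paper uses homology in degree zero, and in degree one for a single example. We do not compute any homology. The poset consists of cosets of isotropy subgroups, and we show that its two-sided symmetry prevents it from being acyclic. Since its dimension is small, homology in any degree is enough.

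This use of Smith theory is due to Shareshian and Woodroofe \cite{SW}. They applied it to the poset of cosets of \emph{all} proper subgroups, answering a question of Brown \cite{Bro}. Their induction rests on a join decomposition that is not available for our posets, and irreducibility takes its place. We also use their theorem on the generation of simple groups. The main theorem depends on the classification of finite simple groups through that result, and only when the acting group has no nontrivial abelian normal subgroup. The homology we find might be torsion of order prime to the characteristic, which local cohomology does not detect, so we use \'etale cohomology as well.

Section~\ref{Prelims} collects the background. Section~\ref{Lower} proves a bound valid for all representations. In Section~\ref{Irred} we deduce the main theorem and its analogues for several classes of reducible representations. We do not obtain a logarithmic error for every reducible representation. For an arbitrary representation without trivial composition factors we prove $\gamma(V)\ge\frac32d-\log_2|G|$. Section~\ref{Examples} contains examples.

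\section{Preliminaries}\label{Prelims}

Replacing $G$ by its image in $\operatorname{GL}(V)$, we assume from now on that the action is faithful.

\subsection{Isotropy subgroups}

An \emph{isotropy subgroup} is the pointwise stabilizer of a subset of $V$. For any $K\le G$, let $\overline K$ be the pointwise stabilizer of $V^K$. This is the smallest isotropy subgroup containing $K$, and $V^{\overline K}=V^K$. Conjugates of isotropy subgroups are isotropy subgroups. If $K<H$ are distinct isotropy subgroups, then $V^K\supsetneq V^H$.

Let $h(V)$ be the greatest length $h$ of a chain $1=H_0<H_1<\dots<H_h=G$ of isotropy subgroups. It is at most the number of prime factors of $|G|$, counted with multiplicity. The representations $W$ and $W^{\oplus n}$ have the same isotropy subgroups, so
\begin{equation}\label{height}
h(W^{\oplus n})=h(W)\le\min\{\dim W-\dim W^G,\ \log_2|G|\}.
\end{equation}

\subsection{The separating variety}

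The \emph{separating variety} is the subspace arrangement
\[
\mathcal S=\bigcup_{g\in G}\Gamma_g\subset V\times V,\qquad \Gamma_g=\{(v,gv)\mid v\in V\}.
\]
If $f_1,\dots,f_s$ is a separating set, then $\mathcal S$ is the zero set of the $s$ polynomials $f_i(v)-f_i(w)$.

For an arrangement $Y$ of linear subspaces, the \emph{intersection poset} $P$ consists of the intersections of components of $Y$, ordered by inclusion. We write $P(>\!F)$ for the set of elements that strictly contain $F$.

For an isotropy subgroup $H$, let $\CP(H)$ be the poset of cosets $xK$ with $x\in H$ and with $K<H$ a strictly smaller isotropy subgroup. A chain in $\CP(H)$ has at most $h(V)$ elements. The next lemma rephrases \cite[Lemma~2.2]{DJ}.

\begin{lem}\label{poset}
Let $P$ be the intersection poset of $\mathcal S$, and let $H$ be an isotropy subgroup. Then $F=\{(v,v)\mid v\in V^H\}$ is an element of $P$ of codimension $2d-\dim V^H$, and $P(>\!F)$ is the opposite poset of $\CP(H)$.
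\end{lem}

\begin{proof}
For an isotropy subgroup $K$ and $x\in G$, put $F(xK)=\{(v,xv)\mid v\in V^K\}$. If $x\in X\subseteq G$, then $\bigcap_{g\in X}\Gamma_g=F(xK)$ with $K=\overline{\langle x^{-1}X\rangle}$. Conversely, the elements $g$ with $\Gamma_g\supseteq F(xK)$ are exactly those of $xK$. So $xK\mapsto F(xK)$ is an order-reversing bijection from the cosets of isotropy subgroups onto $P$. It sends $H$ to $F$.
\end{proof}

\subsection{Smith theory}

The cohomology of a finite poset is that of its order complex. A poset is \emph{$\FF_\ell$-acyclic} if all of its reduced cohomology with coefficients in $\FF_\ell$ vanishes. The empty poset has $\Ht^{-1}\neq0$, so it is not acyclic.

\begin{lem}[Smith, Oliver \cite{Oli}]\label{smith}
Let $A$ be a $p$-group, and let $B$ be cyclic or of prime power order. If $A\times B$ acts on a finite $\FF_p$-acyclic poset $Q$, then it fixes an element of $Q$.
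\end{lem}

\begin{proof}
A chain that is stable under a group is fixed elementwise. By Smith's theorem, $Q^A$ is $\FF_p$-acyclic, and hence rationally acyclic. If $B$ is cyclic, apply the Lefschetz fixed point theorem to a generator acting on $Q^A$. If $B$ is an $r$-group, then $\chi(Q^{A\times B})\equiv\chi(Q^A)=1\pmod r$.
\end{proof}

We need two results of Shareshian and Woodroofe.

\begin{thm}\label{SWthm}
\begin{itemize}
\item[(a)] \cite[Lemma~3.17]{SW} Let $L$ be a nonabelian finite simple group other than $\mathrm A_7$. There is a subgroup $B_0\le L$, cyclic or of prime power order, such that $\langle S,B_0\rangle=L$ for every Sylow $2$-subgroup $S$ of $L$.
\item[(b)] \cite[Theorem~1.1]{SW} The poset of cosets of all proper subgroups of a finite group is not $\FF_2$-acyclic.
\end{itemize}
\end{thm}

The maximal subgroups of $\mathrm A_7$ have orders $360$, $168$, $120$ and $72$, none of which is divisible by $35$. So (a) holds for $\mathrm A_7$ if we replace the prime $2$ by $7$ and take $B_0$ of order $5$.

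\subsection{Local and \'etale cohomology}\label{coh}

Let $I$ be the ideal of an arrangement in a polynomial ring $R$ over $\kk$, and let $F\in P$ have codimension $n$. The formula of \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela \cite[Corollary~1.3]{AGZ}, restated in \cite[Theorem~3.3]{DJ}, gives
\begin{equation}\label{agz}
\Ht^i(P(>\!F);\kk)\ne0\quad\Longrightarrow\quad H^{n-i-1}_I(R)\neq0 .
\end{equation}
In that case the arrangement cannot be defined by fewer than $n-i-1$ equations.

For a variety $X$ and a prime $\ell\ne\operatorname{char}\kk$, we write $H^q(X)$ for \'etale cohomology with coefficients in $\FF_\ell$, and we omit Tate twists. We use Poincar\'e duality, the Gysin sequence, homotopy invariance and the following two facts; see \cite{Mil}.
\begin{itemize}
\item[(E1)] If $X$ has dimension $n$ and is a union of $s$ affine open sets, then $H^q(X)=0$ for $q\ge n+s$. This follows from Artin vanishing and the Mayer--Vietoris sequence.
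\item[(E2)] A finite cover of $X$ by closed subsets $X_j$ gives a spectral sequence
\[
E_1^{a,b}=\bigoplus_{j_0<\dots<j_a}H^b(X_{j_0}\cap\dots\cap X_{j_a})\ \Longrightarrow\ H^{a+b}(X),
\]
compatible with restriction to open subsets.
\end{itemize}

\section{Lower bounds on the size of separating sets}\label{Lower}

We first allow coefficients of any characteristic in \eqref{agz}. This is in the spirit of the \'etale Goresky--MacPherson formulas of Bj\"orner--Ekedahl \cite{BE} and Yan \cite{Yan}. We give a direct proof of the form we need.

\begin{prop}\label{arr}
Let $Y$ be an arrangement of linear subspaces that is the zero set of polynomials $f_1,\dots,f_s$, not necessarily homogeneous. Let $F$ be an element of codimension $n$ in its intersection poset $P$. Then for every prime $\ell$,
\[
\Ht^i(P(>\!F);\FF_\ell)=0\qquad\text{for all } i\le n-s-2 .
\]
\end{prop}

\begin{proof}
For $\ell=\operatorname{char}\kk$ this is \eqref{agz}, so let $\ell\neq\operatorname{char}\kk$. If $F$ is a component of $Y$, then $n\le s$ by Krull's height theorem, and there is nothing to prove. So assume that $P(>\!F)$ is nonempty and that $0\le i\le n-s-2$.

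\emph{Step 1: a transversal slice.} Choose $y\in F$ lying only on those components that contain $F$. Let $T$ be a linear complement of $F$, and identify $y+T$ with $T\cong\Aff^n$. The components containing $F$ meet this slice in nonzero proper linear subspaces $Z_j$. Let $Z$ be their union. Its intersection poset, with $\{0\}$ removed, is $P(>\!F)$.

Choose a polynomial $u$ on $T$ that vanishes on the traces of the other components and has $u(0)\neq0$. Put $U=T\setminus Z$ and $U'=U\cap\{u\ne0\}$. Then $U'$ is the union of the $s$ affine open sets $\{uf_k\neq0\}$. By (E1),
\begin{equation}\label{Uprime}
H^q(U')=0\qquad\text{for } q\ge n+s .
\end{equation}

\emph{Step 2: the projective complement.} Let $\Omega=\PP(T)\setminus\PP(Z)$, and let $a$ be the largest integer with $H^a(\Omega)\ne0$. Let $E$ be the total space of the tautological line bundle over $\Omega$. The complement of its zero section is $U$. The Gysin sequence contains
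\[
H^{a+1}(U)\longrightarrow H^a(\Omega)\longrightarrow H^{a+2}(E)=H^{a+2}(\Omega)=0,
\]
so the first map is surjective. The set $\{u\neq0\}$ is an open neighborhood of the zero section in $E$. By excision, the first map therefore factors through $H^{a+1}(U')$. Now \eqref{Uprime} gives $a\le n+s-2$.

The variety $\Omega$ is smooth of dimension $n-1$, so Poincar\'e duality gives $H^q_c(\Omega)=0$ for $q\le n-s-1$. In particular $H^{i+1}_c(\Omega)=0$, and the restriction
\begin{equation}\label{surj}
H^i(\PP(T))\longrightarrow H^i(\PP(Z))
\end{equation}
is surjective.

\emph{Step 3: comparison with the poset.} Choose a hyperplane of $\PP(T)$ that contains no nonempty intersection of the $\PP(Z_j)$. Let $Z^\circ$ be its complement in $\PP(Z)$. The covers of $\PP(Z)$ and $Z^\circ$ by the $\PP(Z_j)$ have the same nerve $\mathcal N$. By the crosscut theorem \cite[Theorem~10.8]{Bjo}, $\mathcal N$ is homotopy equivalent to $P(>\!F)$.

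In both covers the nonempty intersections are connected. So both spectral sequences (E2) have $E_2^{i,0}=H^i(\mathcal N;\FF_\ell)$. For $Z^\circ$ these intersections are affine spaces, so the edge map $H^i(\mathcal N;\FF_\ell)\to H^i(Z^\circ)$ is an isomorphism. It factors through $H^i(\PP(Z))$. Hence $H^i(\PP(Z))\to H^i(Z^\circ)$ is surjective.

Together with \eqref{surj}, this shows that $H^i(\PP(T))\to H^i(Z^\circ)$ is surjective. But this map factors through $H^i(\Aff^{n-1})$, which is $\FF_\ell$ for $i=0$ and zero otherwise. Thus $\Ht^i(\mathcal N;\FF_\ell)=0$.
\end{proof}

\begin{cor}\label{criterion}
Let $H$ be an isotropy subgroup. If $\CP(H)$ fails to be $\FF_\ell$-acyclic for some prime $\ell$, then
\[
\gamma(V)\ge 2d-\dim V^H-h(V).
\]
\end{cor}

\begin{proof}
The order complex of $\CP(H)$ has dimension at most $h(V)-1$. So $\Ht^i(\CP(H);\FF_\ell)\ne0$ for some $i\le h(V)-1$. By Lemma~\ref{poset} and Proposition~\ref{arr}, we have $i\ge(2d-\dim V^H)-\gamma(V)-1$.
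\end{proof}

The next theorem produces isotropy subgroups to which the corollary applies. It makes no assumption on $V$.

\begin{thm}\label{twosided}
Let $A,B\le G$, where $A$ has prime power order and $B$ is cyclic or has prime power order. Put
\[
e=\max_{g\in G}\ \dim V^{\langle A,\,gBg^{-1}\rangle}.
\]
Then $\gamma(V)\ge 2d-e-h(V)$.
\end{thm}

\begin{proof}
After conjugating $B$, we may assume that the maximum is attained at $g=1$. Let $H=\overline{\langle A,B\rangle}$, so that $\dim V^H=e$. The group $A\times B$ acts on $\CP(H)$ by
\[
(a,b)\cdot xK=axKb^{-1}=(axb^{-1})(bKb^{-1}).
\]
Suppose that it fixes $xK$. Then $A\le xKx^{-1}$ and $B\le K$, so $\langle A,xBx^{-1}\rangle\le xKx^{-1}$. Since $K<H$ is a strictly smaller isotropy subgroup,
\[
\dim V^{\langle A,\,xBx^{-1}\rangle}\ \ge\ \dim V^K\ >\ \dim V^H=e .
\]
This contradicts the definition of $e$, so the action has no fixed element. Let $p$ be a prime for which $A$ is a $p$-group. By Lemma~\ref{smith}, $\CP(H)$ is not $\FF_p$-acyclic, and Corollary~\ref{criterion} applies.
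\end{proof}

\section{Irreducible representations}\label{Irred}

\subsection{Proof of the main theorem}

We find the subgroups $A$ and $B$ inside a minimal normal subgroup. The passage from a simple group to a power of it follows \cite[Lemma~3.14]{SW}.

\begin{lem}\label{gen}
Let $N$ be a minimal normal subgroup of $G$. There are $A,B\le N$ as in Theorem~\ref{twosided} such that $\langle A,gBg^{-1}\rangle=N$ for all $g\in G$.
\end{lem}

\begin{proof}
If $N$ is abelian, it has prime power order, and we take $A=N$ and $B=1$.

Otherwise $N=L_1\times\dots\times L_t$, where each $L_i$ is a copy of a nonabelian simple group $L$. By Theorem~\ref{SWthm}(a) and the comment on $\mathrm A_7$, there are a prime $p$ dividing $|L|$ and a subgroup $B_0$, cyclic or of prime power order, that generates $L$ together with any Sylow $p$-subgroup. Let $A$ be a Sylow $p$-subgroup of $N$, and let $B$ be the diagonal copy of $B_0$.

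For $g\in G$, the group $g^{-1}Ag$ is again a Sylow $p$-subgroup of $N$. So it is a product $S_1\times\dots\times S_t$ of Sylow $p$-subgroups of the factors. Hence $M=\langle g^{-1}Ag,B\rangle$ projects onto every $L_i$, and so $M\cap L_i$ is normal in $L_i$. This intersection contains $S_i\neq1$, so it equals $L_i$. Thus $M=N$, and conjugating by $g$ finishes the proof.
\end{proof}

\begin{thm}\label{minnormal}
For every representation $V$ and every minimal normal subgroup $N$ of $G$,
\[
\gamma(V)\ge 2d-\dim V^N-h(V).
\]
If $G\ne1$ and every irreducible subrepresentation of $V$ is faithful, then
\[
2d-h(V)\le\gamma(V)\le 2d+1 .
\]
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{twosided} and Lemma~\ref{gen}. For the second, choose any minimal normal subgroup $N$. The space $V^N$ is $G$-stable. If it were nonzero, it would contain an irreducible subrepresentation on which $N$ acts trivially. So $V^N=0$. The upper bound is \eqref{secant}.
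\end{proof}

Every irreducible subrepresentation of $W^{\oplus n}$ is isomorphic to $W$. The main theorem therefore follows from Theorem~\ref{minnormal} and \eqref{height}, applied to the image of $G$ in $\operatorname{GL}(W)$.

\begin{rmk}
Fixed spaces commute with field extension. So the lower bound in the main theorem holds for an irreducible representation over an arbitrary field, provided that separating sets are required to separate orbits over the algebraic closure. These are the geometric separating sets of \cite{Duf1}.
\end{rmk}

\subsection{Reducible representations}

Fixed vectors are cheaper to separate. If $V^G$ has a $G$-stable complement, we may use coordinates on $V^G$ and apply \eqref{secant} to the complement. This gives
\begin{equation}\label{upperfixed}
\gamma(V)\le 2d-\dim V^G+1 .
\end{equation}
The following theorem matches this bound to within $h(V)+1$.

\begin{thm}\label{classes}
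The inequality $\gamma(V)\ge 2d-\dim V^G-h(V)$ holds in each of the following cases.
\begin{itemize}
\item[(a)] $V$ is arbitrary, and $G$ is quasisimple, symmetric, or of order $p^aq^b$.
\item[(b)] $G$ is arbitrary, and $V^M\neq V^G$ for every maximal subgroup $M$. This holds if $V$ contains the regular representation. When $|G|$ is invertible in $\kk$, it holds if every nontrivial irreducible representation occurs in $V$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{twosided}, it is enough to find $A$ and $B$ with $\langle A,gBg^{-1}\rangle=G$ for all $g$. If $|G|=p^aq^b$, take Sylow subgroups for the two primes.

If $G$ is quasisimple, apply Lemma~\ref{gen} to $G/Z(G)$. A cyclic subgroup of the quotient is the image of a cyclic subgroup, and an $r$-subgroup is the image of an $r$-subgroup. Take such lifts for $A$ and $B$. Then $\langle A,gBg^{-1}\rangle$ maps onto $G/Z(G)$, so it contains $[G,G]=G$.

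Let $G=\mathrm S_m$. For $m\le4$ the order is $2^a3^b$. For $m=7$, any transposition and any $7$-cycle generate $G$. In the other cases, let $A$ be a Sylow $2$-subgroup of $\mathrm S_m$, and let $B\le\mathrm A_m$ be given by Theorem~\ref{SWthm}(a). Then $\langle A,gBg^{-1}\rangle$ contains $\mathrm A_m$ and an odd permutation.

(b) The hypothesis implies that $\overline K\ne G$ for every proper subgroup $K$. So $xK\mapsto x\overline K$ is a closure operator on the poset of cosets of all proper subgroups, and its image is $\CP(G)$. The two posets are therefore homotopy equivalent. Now apply Theorem~\ref{SWthm}(b) and Corollary~\ref{criterion}.

For the last two assertions, the element $\sum_{x\in M}x$ of $\kk G$ is fixed by $M$ but not by $G$. When $|G|$ is invertible, $\kk[G/M]$ has a nontrivial irreducible summand, and that summand has a nonzero $M$-fixed vector.
\end{proof}

Two further consequences apply to all finite groups.

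\begin{cor}
Suppose that $G\neq1$ and that $V$ has no trivial composition factor. Let $p$ be the least prime dividing $|G|$. Then
\[
\gamma(V)\ge\Big(2-\frac1p\Big)d-\log_2|G|.
\]
\end{cor}

\begin{proof}
Under these hypotheses, Guralnick and Mar\'oti \cite[Theorem~1.1]{GM} prove that the average of $\dim V^g$ over $G$ is at most $d/p$. Choose $g$ with $\dim V^g\le d/p$, and apply Theorem~\ref{twosided} with $A=1$ and $B=\langle g\rangle$.
\end{proof}

\begin{cor}
Let $V$ be completely reducible, with $k$ nontrivial isotypic components. A separating set whose members are homogeneous in each isotypic component has at least $2d-\dim V^G-k\log_2|G|$ elements.
\end{cor}

\begin{proof}
A nonconstant member has nonzero restriction to at most one isotypic component. The members with nonzero restriction to a given component must separate its orbits. Add the bounds of the main theorem for the nontrivial components, and add $\dim V^G$ for the trivial one.
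\end{proof}

By Corollary~\ref{criterion}, a positive answer to the following question would extend Theorem~\ref{classes} to all representations of all finite groups. We do not know the answer even for abelian groups.

\begin{question}
For every faithful representation of a finite group $G$, is there a prime $\ell$ such that $\CP(G)$ is not $\FF_\ell$-acyclic?
\end{question}

\section{Examples}\label{Examples}

\subsection{Multisymmetric polynomials and primitive groups}

Let $G\le\mathrm S_m$ be a primitive permutation group, with $m\geq 2$, acting on $V=(\kk^m)^{\oplus n}$. A minimal normal subgroup $N$ is transitive, so $\dim V^N=n$. Also $h(V)\le m-1$ by \eqref{height}. Theorem~\ref{minnormal} and \eqref{upperfixed} give
\[
(2m-1)n-(m-1)\ \le\ \gamma(V)\ \le\ (2m-1)n+1 ,
\]
where the upper bound assumes that $m$ is invertible in $\kk$.

For $G=\mathrm S_m$, this replaces the lower bound $(m+1)n-1$ quoted in the introduction. It needs only Theorem~\ref{twosided}, with $A=1$ and $B$ generated by an $m$-cycle. For $m=3$ it recovers the bound $5n-2$ computed in \cite[Example~4.6]{DJ}.

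\subsection{Vector invariants of reflection groups}

Let $W$ be the natural representation of an irreducible complex reflection group of rank $r$, or of $\operatorname{GL}_r(\FF_q)\neq1$ over $\overline{\FF}_q$. All isotropy subgroups are generated by pseudoreflections, so \cite[Theorem~3.4]{DJ} gives $\gamma(W^{\oplus n})\ge(r+1)n-1$. The main theorem gives
\[
(2n-1)r\ \le\ \gamma(W^{\oplus n})\ \le\ 2nr+1 .
\]
The lower bound is exact for $n=1$, where the invariant ring is polynomial. It is also exact for $r=1$, by \cite[Proposition~5.2.2]{Duf2}.

\subsection{Simple groups}

Let $V$ be a nontrivial irreducible complex representation of a nonabelian finite simple group. For groups of Lie type, the degree bounds of Landazuri and Seitz \cite{LS} give $\log|G|=O(\log^2d)$. For $\mathrm A_m$ with $m$ large, either $d=m-1$ or $d\ge m(m-3)/2$ \cite{Ras}. Hence
\[
\gamma(V)=2d-O(\sqrt d\,\log d),
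\]
except for the natural representations of the alternating groups. For those the invariant ring is a hypersurface, and $\gamma(V)=d+1$.

The order of the Monster has $95$ prime factors, counted with multiplicity. So its representation of dimension $196883$ satisfies $393671\le\gamma(V)\le393767$.

\subsection{The error term}

Let $\operatorname{char}\kk\ne2$. Let $G=\{\pm1\}^t$ act on $V=(\kk^n)^{\oplus t}$, with the $i$th sign acting on the $i$th summand. View a vector in $\kk^n$ as a polynomial of degree less than $n$. The $2n-1$ coefficients of its square determine it up to sign, so $\gamma(V)\le t(2n-1)$. Theorem~\ref{classes}(a) gives the reverse inequality. Thus $\gamma(V)=2d-\log_2|G|$ for all $n$ and $t$, and the error term in that theorem cannot be reduced.

\end{document}
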